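\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\ce}{\mathsf{e}}
\newcommand{\cn}{\mathsf{n}}
\newcommand{\ct}{\mathsf{t}}
\newcommand{\dm}[1]{\langle #1\rangle}

\title{The Characterization Problem for Bundled Modalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

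\begin{abstract}
Ding and Yang attach a notion of bisimulation to each bundled modality, prove a Hennessy--Milner theorem for it on image-finite models, and ask for a van Benthem-style characterization theorem.
We extend their theorem to all modally saturated models for a class of bundles containing every positive-negative-independent bundle that they collect from the literature.
This gives the characterization for these bundles over every elementary class of models.
We also prove the characterization, both classically and in the finite, for a second class that contains all bundles of modal depth at most one.
The general statement, however, is false: it fails for a bundle of depth two.
It also fails for positive bundles in a single modality.
Among these, it is undecidable whether the characterization holds, and the bisimulation-invariant first-order formulas need not have any effective syntax.
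As a by-product, containment of finitely generated modal clones over $\bK$ is undecidable.
\end{abstract}

\section{Introduction}

A \emph{bundled modality} treats a compound modal notion as a primitive operator.
Contingency $\Diamond\phi\wedge\Diamond\neg\phi$ is a classical example, and ``someone knows'' $\bigvee_{a\in A}\Box_a\phi$ is a recent one.
A language that has the bundle but not its parts is usually a proper fragment of modal logic, and one would like to know which fragment it is.

For the basic modal language, the model answer is van Benthem's theorem \cite{vB76}, with Rosen's version for finite models \cite{Ro97}: modal logic is the bisimulation-invariant part of first-order logic.
Analogues are known for individual bundles, such as non-contingency \cite{FWD14} and accident \cite{Fa15}.
Olkhovikov \cite{Ol17} and Aucher \cite{Au22} treat families of connectives of restricted quantifier shape, with their own notions of simulation.
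There are also characterization theorems for neighborhood and coalgebraic modal logics \cite{HKP09,SPL17}, but these do not locate a bundle inside the first-order language of Kripke models.
Ding and Yang \cite{DY26} define $\tau$-bisimulation for \emph{every} bundle $\tau$, and prove that it coincides with logical equivalence on image-finite models.
They leave a characterization theorem open, and point out that the usual saturation argument may break down.

We prove the characterization for two large classes of bundles and refute it in general.
\begin{enumerate}
\item For \emph{tame} bundles, the Hennessy--Milner theorem of \cite{DY26} holds on all modally saturated models, and the characterization holds over every elementary class (Theorem~\ref{thm.tame}).
This covers all the positive-negative-independent (PN-independent) bundles collected from the literature in \cite{DY26}, as well as the three case studies there.
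\item For \emph{level} bundles, the characterization holds over all models and over finite models, and expressibility is decidable (Theorem~\ref{thm.level}).
This covers every bundle of modal depth at most one, with modalities of any arities.
\item The characterization fails for a monomodal bundle of depth two (Theorem~\ref{thm.two}).
So depth one is the optimal general bound.
\item Every finitely axiomatized normal polymodal logic can be coded by a positive monomodal bundle, so that expressibility corresponds to provability and invariance to Kripke consequence (Theorem~\ref{thm.red}).
Hence PN-independence does not suffice for the characterization, and no decidable condition on bundles is necessary and sufficient.
Nor can the failure always be repaired by enlarging the language effectively.
\end{enumerate}
The last result also shows that the containment problem for modal clones over $\bK$ is undecidable.
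That problem is listed as open in the survey \cite{BCGM26}.

Section~\ref{sec.lang} fixes the setting and restates bisimilarity in terms of fields of sets.
Sections~\ref{sec.tame} and~\ref{sec.level} treat tame and level bundles.
Section~\ref{sec.fail} contains the negative results, with one coding lemma proved in Appendix~\ref{app.code}.
Section~\ref{sec.concl} lists what remains open.

\section{Language, Semantics and Bisimulations}\label{sec.lang}

We work with countably many propositional letters and countably many indices $a$, each with an arity $\rho(a)\ge 0$.
A \emph{model} is a triple $\M=(W,\{R_a\},V)$ with $W\neq\emptyset$ and $R_a\subseteq W^{\rho(a)+1}$.
\emph{Modal formulas} are built from letters, $\top$, Boolean connectives and the operators $\Delta_a$.
The formula $\Delta_a(\phi_1,\dots,\phi_n)$ holds at $w$ if some $(v_1,\dots,v_n)\in R_a(w)$ has $v_i\vDash\phi_i$ for all $i$.
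The dual of $\Delta_a$ is $\nabla_a$, and in the unary case we write $\Diamond_a$ and $\Box_a$.
Modal depth counts nested occurrences of these operators, including nullary ones.
A \emph{constant} is a formula without letters, and we often identify it with its truth set.

\begin{definition}[Bundles]
A \emph{term}, or \emph{bundle}, is a modal formula $\tau$ with no letter other than $p$.
It is \emph{positive} if $\neg p$ does not occur in its negation normal form, and \emph{monomodal} if it uses just one index, which is unary.
For $X\subseteq W$, let $\tau(X)$ be the truth set of $\tau$ when $p$ denotes $X$.

The language $\LL_\tau$ has letters, $\top$, Boolean connectives and one unary operator $\bigcirc$, interpreted by $|{\bigcirc}\phi|=\tau(|\phi|)$.
Truth sets of $\LL_\tau$-formulas are called \emph{$\tau$-definable}.
We write $\M,w\equiv_\tau\N,v$ if the two points satisfy the same $\LL_\tau$-formulas.
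\end{definition}

This is the setting of \cite{DY26}, where $p$ and $\neg p$ are written $(+)$ and $(-)$.
There the Boolean connectives and $\top,\bot$ are represented as modalities over diagonal relations.
We keep them apart, so that they do not contribute to depth.

Let $\Dom(w)$ be the set of points at which $\tau$ reads its argument when evaluated at $w$, as defined in \cite[Section~3]{DY26}.
We use only the fact that $w\in\tau(X)$ iff $w\in\tau(X\cap\Dom(w))$.
The completed neighborhood system of $w$ in \cite{DY26} is $\{X\subseteq\Dom(w)\mid w\in\tau(X)\}$, so their definition reads as follows.

\begin{definition}[Bisimulation \cite{DY26}]
Let $Z$ be a binary relation on a model.
Sets $X\subseteq\Dom(w)$ and $Y\subseteq\Dom(v)$ are \emph{$Z$-coherent} if $Z[X\cup Y]\cap\Dom(w)\subseteq X$ and $Z[X\cup Y]\cap\Dom(v)\subseteq Y$.
The relation $Z$ is a \emph{$\tau$-bisimulation} if any $(w,v)\in Z$ agree on all letters and satisfy $w\in\tau(X)\iff v\in\tau(Y)$ for all $Z$-coherent $X,Y$.
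We write $\M,w\sim_\tau\N,v$ if a $\tau$-bisimulation on the disjoint union $\M\uplus\N$ contains $(w,v)$.
\end{definition}

The following notion lets us handle $\equiv_\tau$ and $\sim_\tau$ together.

\begin{definition}[Fields]
A \emph{$\tau$-field} on $\M$ is a field $\fA$ of subsets of $W$ that contains each $V(q)$ and is closed under $X\mapsto\tau(X)$.
A field is \emph{complete} if it is closed under arbitrary unions.
It \emph{identifies} two points if none of its members contains exactly one of them.
\end{definition}

\begin{lemma}\label{lem.field}
$\M,w\equiv_\tau\N,v$ iff some $\tau$-field on $\M\uplus\N$ identifies $w$ and $v$.
Moreover, $\M,w\sim_\tau\N,v$ iff some complete $\tau$-field on $\M\uplus\N$ identifies them.
\end{lemma}

\begin{proof}
The $\tau$-definable sets form the least $\tau$-field, which gives the first claim.

Given a $\tau$-bisimulation $Z$, let $\fA$ consist of the sets that separate no pair in $Z$.
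This is a complete field containing each $V(q)$.
For $S\in\fA$ and $(x,y)\in Z$, the sets $S\cap\Dom(x)$ and $S\cap\Dom(y)$ are $Z$-coherent.
Hence $\tau(S)\in\fA$.

Conversely, let $\fA$ be a complete $\tau$-field, and let $Z$ relate the points it identifies.
Then $\fA$ consists of all unions of $Z$-classes.
Let $(x,y)\in Z$, and let $X\subseteq\Dom(x)$ and $Y\subseteq\Dom(y)$ be coherent.
The set $S=Z[X\cup Y]\in\fA$ has traces $X$ and $Y$ on the two domains.
Since $\tau(S)\in\fA$, we get $x\in\tau(X)\iff y\in\tau(Y)$.
\end{proof}

A $\tau$-field $\fA$ on $\M$ gives the $\tau$-field $\{X\uplus X\mid X\in\fA\}$ on $\M\uplus\M$, so the lemma also applies to two points of one model.
Note that ordinary bisimilarity implies $\sim_\tau$, because the unions of bisimilarity classes form a complete $\tau$-field.

Recall that $\M$ is \emph{modally saturated} if, for all $a$, $w$ and sets $\Sigma_1,\dots,\Sigma_n$ of modal formulas, some tuple in $R_a(w)$ satisfies $(\Sigma_1,\dots,\Sigma_n)$ coordinatewise whenever this holds for every choice of finite subsets.
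Image-finite models and $\omega$-saturated models are modally saturated, and so are disjoint unions of modally saturated models \cite{BRV01}.

\begin{definition}[Characterization]
Let $\KK$ be a class of models, by default the class of all models.
A first-order formula $\xi(x)$ is \emph{$\tau$-invariant} over $\KK$ if $\tau$-bisimilar pointed models from $\KK$ agree on it.
It is \emph{$\tau$-expressible} over $\KK$ if it is equivalent over $\KK$ to an $\LL_\tau$-formula.
The same terms apply to modal formulas through the standard translation.

The bundle $\tau$ has the \emph{characterization property} over $\KK$ if the two notions coincide.
It has the \emph{strong Hennessy--Milner property} if $\equiv_\tau$ and $\sim_\tau$ coincide between modally saturated models.
\end{definition}

Expressible formulas are invariant by Lemma~\ref{lem.field}, so only the converse is in question.
We use the usual compactness argument in the following form.

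\begin{lemma}\label{lem.comp}
Let $\KK$ be elementary, and suppose that $\xi(x)$ is not $\tau$-expressible over $\KK$.
Then there are $\omega$-saturated $\M,\N\in\KK$ and points $w,v$ with $\M,w\equiv_\tau\N,v$ that disagree on $\xi$.
Hence the strong Hennessy--Milner property implies the characterization property over every elementary class.
\end{lemma}

\begin{proof}
Suppose that $\tau$-equivalent pointed models from $\KK$ always agree on $\xi$.
Then the $\LL_\tau$-theory of any such model of $\xi$ implies $\xi$ over $\KK$, and by compactness a single member of that theory does.
These members together cover $\xi$.
By compactness again, a finite disjunction of them expresses $\xi$, a contradiction.
So a disagreeing pair exists, and we pass to $\omega$-saturated elementary extensions.
\end{proof}

For a modal formula $\phi$, the two lemmas give the following criterion.
\begin{quote}
$(*)$\quad $\phi$ fails to be $\tau$-expressible iff some $\tau$-field identifies two points that disagree on $\phi$.
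It fails to be $\tau$-invariant iff some \emph{complete} $\tau$-field does so.
\end{quote}

\section{Tame Bundled Modalities}\label{sec.tame}

Our first class is modeled on Sahlqvist antecedents, and the proof adapts the topological approach to Sahlqvist's theorem \cite{SV89}.

\begin{definition}[Tame Bundles]
With $\kappa,\kappa_i$ ranging over constants, define \emph{box terms} $\lambda$ and \emph{simple terms} $\varepsilon$ by
\begin{align*}
\lambda&::=p\mid\kappa\vee\lambda\mid\nabla_a(\kappa_1,\dots,\kappa_{i-1},\lambda,\kappa_{i+1},\dots,\kappa_n),\\
\varepsilon&::=\kappa\mid\lambda\mid\varepsilon\wedge\varepsilon\mid\varepsilon\vee\varepsilon\mid\Delta_a(\varepsilon,\dots,\varepsilon).
\end{align*}
A bundle is \emph{tame} if it is equivalent to a Boolean combination of simple terms.
\end{definition}

\begin{example}
Every Boolean combination of $p$, $\Diamond_ap$ and $\Box_ap$, for any number of indices $a$, is tame.
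This includes contingency, accident, false belief, radical ignorance, ``someone knows'', and the various forms of disagreement, including disagreement within a group.
The following are tame as well:
\begin{itemize}
\item Dunning--Kruger ignorance $\Box_B\Box_Kp\wedge\neg\Box_Kp$;
\item secret knowledge $\Box_ap\wedge\bigwedge_{b\in B}\neg\Diamond_a\Box_bp$;
\item belief without knowledge $\Diamond\Box p\wedge\neg\Box p$.
\end{itemize}
These exhaust the PN-independent examples collected in \cite[Section~4]{DY26} and the three case studies of \cite[Section~5]{DY26}.
\end{example}

For the next two lemmas, fix a bundle $\tau$ and a modally saturated model $\M$.
The first is a form of Esakia's lemma.

\begin{lemma}\label{lem.esakia}
Let $\eta$ be a positive term, and let $\PP$ be a nonempty family of $\tau$-definable sets closed under finite intersections.
Then $\eta(\bigcap\PP)=\bigcap_{P\in\PP}\eta(P)$.
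\end{lemma}

\begin{proof}
The inclusion $\subseteq$ is monotonicity.
For $\supseteq$, use induction on the negation normal form of $\eta$.
The cases of $p,\top,\bot$ and $\wedge$ are immediate.

Suppose that $w$ lies in $\nabla_a(\eta_1,\dots,\eta_n)(P)$ for all $P\in\PP$, and let $\vec v\in R_a(w)$.
Some single $i$ has $v_i\in\eta_i(P)$ for all $P$, since otherwise we could intersect $n$ counterexamples.
The induction hypothesis then applies.
Disjunction is handled in the same way.

For $\Delta_a(\eta_1,\dots,\eta_n)$, each $\eta_i(P)$ is modally definable.
Saturation therefore gives one tuple $\vec v\in R_a(w)$ with $v_i\in\eta_i(P)$ for all $i$ and $P$, and the induction hypothesis applies again.
\end{proof}

Call a set \emph{closed} if it is an intersection of $\tau$-definable sets.
Finite unions of closed sets are closed.

\begin{lemma}\label{lem.closed}
Let $X$ be a union of $\equiv_\tau$-classes, and let $\varepsilon$ be simple.
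If $w\in\varepsilon(X)$, then $w\in\varepsilon(C)$ for some closed $C\subseteq X$.
\end{lemma}

\begin{proof}
First let $\varepsilon$ be a box term $\lambda$.
Induction on $\lambda$ gives a set $K$ such that, for all $Y$, we have $w\in\lambda(Y)$ iff $K\subseteq Y$.
Thus the positive term $\lambda'=\neg\lambda(\neg p)$ satisfies $w\in\lambda'(Y)$ iff $K\cap Y\neq\emptyset$.

Let $C$ be the intersection of the $\tau$-definable supersets of $K$.
Then $w\in\lambda(C)$.
If $z\in C$, every $\tau$-definable set containing $z$ meets $K$.
By Lemma~\ref{lem.esakia} for $\lambda'$, the class of $z$ meets $K$.
Since $K\subseteq X$, it follows that $z\in X$.
So $C\subseteq X$.

For a constant, take $C=\emptyset$.
In the cases $\wedge$, $\vee$ and $\Delta_a$, take the union of the finitely many closed sets given by the induction hypothesis at the witnessing points, and use monotonicity.
\end{proof}

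\begin{theorem}\label{thm.tame}
Every tame bundle has the strong Hennessy--Milner property.
Consequently it has the characterization property over every elementary class of models.
\end{theorem}

\begin{proof}
Let $\tau$ be a Boolean combination of the simple terms $\varepsilon_1,\dots,\varepsilon_r$.
Work in the disjoint union of two modally saturated models.
By Lemma~\ref{lem.field}, it suffices to show that the unions of $\equiv_\tau$-classes are closed under $\tau$.
Let $X$ be such a union, and let $w\equiv_\tau v$.

Consider the finitely many pairs $(i,x)$ with $i\le r$ and $x\in\{w,v\}$.
By Lemma~\ref{lem.closed}, there is one closed $C\subseteq X$ such that $x\in\varepsilon_i(C)$ whenever $x\in\varepsilon_i(X)$.
If instead $x\notin\varepsilon_i(X)$, then $x\notin\varepsilon_i(C)$.
In that case Lemma~\ref{lem.esakia} gives a $\tau$-definable superset of $C$ on which $\varepsilon_i$ is false at $x$.

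Let $P$ be the intersection of these finitely many supersets.
Then $x\in\varepsilon_i(P)\iff x\in\varepsilon_i(X)$ for all the pairs $(i,x)$.
As $\tau(P)$ is $\tau$-definable,
\[
w\in\tau(X)\iff w\in\tau(P)\iff v\in\tau(P)\iff v\in\tau(X).
\]
The second assertion follows from Lemma~\ref{lem.comp}.
\end{proof}

In particular, the characterization holds for the case studies of \cite{DY26} over their intended classes of $S5$-, $KD45$- and $S4.2$-models.

\section{Level Bundled Modalities}\label{sec.level}

The second class allows arbitrary alternation of boxes and diamonds.
It restricts instead the depths at which the argument is read.

\begin{definition}[Level Bundles]
Let $d\ge1$.
A bundle is \emph{$d$-level} if its modal depth is at most $d$ and each occurrence of $p$ lies under either no modality or exactly $d$ modalities.
It is \emph{level} if it is $d$-level for some $d$.
\end{definition}

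Every bundle of depth at most one is $1$-level.
The bundle $\Diamond\Box\Diamond p$ is $3$-level, although its bisimulations are not first-order definable \cite[Appendix~A]{DY26}.

Fix a $d$-level bundle $\tau$, a finite set $P_0$ of letters, and a finite set $A_0$ of indices containing those in $\tau$.
The \emph{$j$-type} of a point is the set of modal formulas of depth at most $j$ over $P_0,A_0$ that hold there.
There are finitely many $j$-types, each defined by a formula.
Two points have the same $(j+1)$-type iff they agree on $P_0$ and, for each $a\in A_0$, their successor tuples realize the same tuples of $j$-types.

Cutting off an unraveling is not enough here.
Since $\tau$ may read its argument at the current point, it can matter that a point is equivalent to one of its own descendants.
The next construction preserves such coincidences by sending those descendants back to the root class.

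\begin{lemma}\label{lem.level}
Let $\M$ be $\omega$-saturated, let $t$ be a $\equiv_\tau$-class of $\M$, and let $k\ge0$.
There are a finite model $\N$, a $\tau$-field $\fA$ on $\N$ and an atom $B$ of $\fA$ such that every $kd$-type realized in $t$ is realized in $B$.
\end{lemma}

\begin{proof}
We use induction on $k$, for all classes at once.
For $k=0$ a one-point model suffices, since the points of $t$ agree on letters.
Assume the claim for $k$.

\emph{A partition.}
For each class $s$ there is a $\tau$-definable $U_s\supseteq s$ that realizes only $kd$-types realized in $s$.
Indeed, by saturation, each of the finitely many other $kd$-types is excluded by a single formula of the $\LL_\tau$-theory of $s$.
By saturation again, finitely many sets $U_{s_0},\dots,U_{s_r}$ cover $W$, and we may take $s_0=t$.
Put $C_i=U_{s_i}\setminus\bigcup_{j<i}U_{s_j}$.
These sets are $\tau$-definable and partition $W$, and $t\subseteq C_0$.

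\emph{The model.}
For $1\le i\le r$, apply the induction hypothesis to $s_i$ to obtain $\N_i,\fA_i,B_i$, with the models pairwise disjoint.
Choose $x_1,\dots,x_m\in t$ representing all $(k+1)d$-types realized in $t$.
Let $B_0=\{y_1,\dots,y_m\}$ be a set of new points.

Define $f_0$ on $W$ as follows.
If $z\in C_i$ with $i\ge1$, then $f_0(z)$ is a point of $B_i$ with the $kd$-type of $z$.
If $z\in C_0$, then $f_0(z)$ is some $y_l$ such that $x_l$ has the $kd$-type of $z$.
For $1\le j\le d$, let $f_j(z)$ be a new point that records the number $j$, the letters of $P_0$ true at $z$, and the sets
\[
\{(f_{j-1}(z_1),\dots,f_{j-1}(z_n))\mid(z_1,\dots,z_n)\in R_a(z)\}\qquad(a\in A_0).
\]
Points with the same record are identified, so each $f_j$ has finite range.

The model $\N$ consists of the $\N_i$, the values of $f_1,\dots,f_d$, and $B_0$.
The $\N_i$ keep their structure, and so are generated submodels.
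Each $f_j(z)$ with $j\ge1$ has exactly the recorded letters and successor tuples.
Each $y_l$ has the same letters and successor tuples as $f_d(x_l)$.

\emph{Types.}
If $z$ and $f_0(z)$ have the same $h$-type for all $z$, then induction on $j\le d$ shows that $z$ and $f_j(z)$ have the same $(h+j)$-type.
In particular, $x_l$ and $y_l$ then have the same $(h+d)$-type.

We verify this hypothesis for all $h\le kd$, by induction on $h$.
For $z\notin C_0$ it holds by the choice of $f_0$.
Let $z\in C_0$ and $f_0(z)=y_l$.
The case $h=0$ is clear.
If the hypothesis holds for some $h<kd$, then $y_l$ has the $(h+1)$-type of $x_l$, which is also that of $z$.
Finally, taking $h=kd$ shows that $y_l$ has the $(k+1)d$-type of $x_l$.

\emph{The field.}
Let $\fA$ consist of the subsets $Y$ of $\N$ whose trace on each $\N_i$ lies in $\fA_i$, and which either include or avoid $B_0$.
Then $B_0$ is an atom of $\fA$, and $\fA$ contains the truth sets of all letters.
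To see that $\fA$ is closed under $\tau$, we need only check that $\tau(Y)$ does not split $B_0$.

Put $X=f_0^{-1}[Y]$.
Since $f_0[C_i]\subseteq B_i$, the set $X$ is a union of some of the $C_i$, and hence is $\tau$-definable.
Moreover, $x_l\in X\iff y_l\in Y$.
Call a term over $A_0$ \emph{$j$-uniform} if its depth is at most $j$ and every occurrence of $p$ lies under exactly $j$ modalities.
Induction on $j\le d$ gives
\[
z\in\eta(X)\iff f_j(z)\in\eta(Y)\qquad\text{for every $j$-uniform $\eta$.}
\]
Now $\tau$ is a Boolean combination of $p$ and $d$-uniform terms.
Therefore $y_l\in\tau(Y)\iff x_l\in\tau(X)$.
The right side does not depend on $l$, because $\tau(X)$ is $\tau$-definable and all $x_l$ lie in $t$.
\end{proof}

We combine this with the van Benthem--Rosen theorem: a first-order formula invariant under ordinary bisimilarity is equivalent to a modal formula, and the same holds when both notions are restricted to finite models.
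See \cite{vB76,Ro97}, and \cite{BRV01,SPL17} for versions covering polyadic modalities.

\begin{theorem}\label{thm.level}
Every level bundle $\tau$ has the characterization property over all models and over finite models.
Moreover, it is decidable whether a given modal formula is $\tau$-expressible.
\end{theorem}

\begin{proof}
Let $\phi$ be a modal formula that is not $\tau$-expressible.
Choose $P_0,A_0$ to include its symbols, and choose $k$ with $kd$ at least its depth.
Apply Lemma~\ref{lem.comp}, take the disjoint union, and pass to an $\omega$-saturated elementary extension.
This gives a $\equiv_\tau$-class containing two points that disagree on $\phi$.
By Lemma~\ref{lem.level}, a $\tau$-field on a finite model identifies two points that disagree on $\phi$.
A finite field is complete, so $\phi$ is not $\tau$-invariant over finite models.

A $\tau$-invariant first-order formula is invariant under ordinary bisimilarity, so it is equivalent to a modal formula $\phi$.
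By the previous paragraph, $\phi$ is $\tau$-expressible.
The same reasoning applies over finite models.

To decide expressibility, search in parallel for an equivalent $\LL_\tau$-formula and for a finite counterexample as above.
Modal equivalence is decidable, and one of the searches succeeds.
\end{proof}

\section{Failure of the Characterization}\label{sec.fail}

By $(*)$, expressibility differs from invariance in the way that general frames differ from Kripke frames.
We now use Kripke incompleteness to separate them.

\subsection{A Bundle of Depth Two}

Our first example is built around the formula $\Box(\Box p\to p)\to p$ from van Benthem's incomplete logic \cite{vB79}.

\begin{theorem}\label{thm.two}
Let
\[
\tau=(p\wedge\Box\neg p)\vee\bigl(\neg p\wedge\Diamond\Box\bot\wedge\Box(\Box p\to p)\bigr).
\]
Then $\Diamond\Box\bot$ is $\tau$-invariant, but it is not $\tau$-expressible, even over finite models.
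\end{theorem}

\begin{proof}
Suppose that a complete $\tau$-field identifies $x$ and $y$, where $x\vDash\Diamond\Box\bot$ and $y\nvDash\Diamond\Box\bot$.
Let $C$ be their atom, and let $X=W\setminus C$.
Both disjuncts of $\tau$ fail for $X$ at $y$, so $x\notin\tau(X)$.
Since $x\notin X$ and $x\vDash\Diamond\Box\bot$, the conjunct $\Box(\Box p\to p)$ must fail at $x$.
Thus $x$ has a successor $z\in C$ with no successor in $C$.
Then $z\in\tau(C)$.
But $x\notin\tau(C)$, because $x$ lies in $C$ and sees $z\in C$.
So $\tau(C)$ splits the atom $C$, a contradiction.
By $(*)$, the formula is invariant.

Now let $W=\mathbb N\cup\{x,y\}$, with the empty valuation and
\[
R(n)=\{m\mid m<n\},\qquad R(x)=\mathbb N,\qquad R(y)=\mathbb N\setminus\{0\}.
\]
Let $\fA$ consist of the finite subsets of $\mathbb N$ and their complements in $W$.
We claim that $\tau(X)$ is a finite subset of $\mathbb N$ for every $X\in\fA$.

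The least natural number outside $X$, if there is one, falsifies $\Box p\to p$.
Hence a natural number in $\tau(X)$ is either $\min(X\cap\mathbb N)$ or $\min(\mathbb N\setminus X)$.
If $X$ is cofinite, then $x$ and $y$ belong to $X$ and see points of $X$, so neither is in $\tau(X)$.
If $X$ is finite, neither belongs to $X$.
Then $y\notin\tau(X)$ since $y\nvDash\Diamond\Box\bot$, and $x\notin\tau(X)$ since $x$ sees $\min(\mathbb N\setminus X)$.

So $\fA$ is a $\tau$-field that identifies $x$ and $y$, and these points disagree on $\Diamond\Box\bot$.
The formula is therefore not $\tau$-expressible.
The assertion about finite models follows from the finite model property of $\bK$.
\end{proof}

By Lemma~\ref{lem.comp}, this bundle also lacks the strong Hennessy--Milner property.
So tameness cannot simply be dropped from Theorem~\ref{thm.tame}.

\subsection{Positive Bundles and Kripke Completeness}

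One might still hope for a theorem about PN-independent bundles.
These include all positive bundles, and for them $\sim_\tau$ coincides with the simpler independent bisimilarity of \cite[Section~4]{DY26}.
We show that positive monomodal bundles already exhibit all of Kripke incompleteness.

Consider unary modalities $\Diamond_1,\dots,\Diamond_m$.
A \emph{general model} is a model equipped with a field $\fB$ that contains each $V(q)$ and is closed under each $\Diamond_a$.
It is \emph{complete} if $\fB$ is.
A formula is \emph{valid at} a point if it holds there under every assignment of members of $\fB$ to its letters.
A general model is \emph{for $\sigma$} if $\sigma$ is valid at all its points.

Let $\bK_m\oplus\sigma$ be the least normal logic containing $\sigma$.
Its theorems are the formulas true throughout all general models for $\sigma$ \cite{BRV01}.
Write $\sigma\vDash_{\mathrm{fr}}\theta$ if $\theta$ is valid on every Kripke frame that validates $\sigma$.
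This holds iff $\theta$ is true throughout all complete general models for $\sigma$, because a complete field closed under the diamonds is isomorphic to the full complex algebra of the frame on its atoms.

\begin{theorem}[Reduction]\label{thm.red}
From a formula $\sigma$ in $\Diamond_1,\dots,\Diamond_m$ one can compute a positive monomodal bundle $\tau$, and from each further formula $\theta$ in these modalities a monomodal formula $\phi_\theta$ with the same letters as $\theta$, such that:
\begin{enumerate}
\item[(a)] $\phi_\theta$ is $\tau$-expressible iff $\theta\in\bK_m\oplus\sigma$;
\item[(b)] $\phi_\theta$ is $\tau$-invariant iff $\sigma\vDash_{\mathrm{fr}}\theta$;
\item[(c)] if $\bK_m\oplus\sigma$ is inconsistent, then $\tau$ has the strong Hennessy--Milner property.
\end{enumerate}
\end{theorem}

The proof passes through validity of a single positive inequality at a single point.

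\begin{definition}[Constraints]
A \emph{constraint} is a pair $(\alpha,\beta)$ of positive monomodal terms in which every occurrence of $p$ lies under a modality.
A \emph{solution} is a monomodal general model with a distinguished point at which $\alpha\to\beta\vee\Diamond p$ is valid.
\end{definition}

We use three constants and one derived operator:
\[
\ce=\Box\bot,\qquad \cn=\Diamond\ce,\qquad \ct=\neg\cn\wedge\Diamond\neg\cn,\qquad \Diamond'\chi=\Diamond((\ce\vee\cn)\wedge\chi).
\]
The three constants are pairwise exclusive.
Let $\chi^\cn$ be the result of relativizing all modalities of $\chi$ to $\cn$, so that $\Diamond\chi$ becomes $\Diamond(\cn\wedge\chi^\cn)$.
To a constraint $(\alpha,\beta)$ we attach the positive monomodal bundle
\begin{equation}\label{eq.tau}
\tau=\ce\vee\Diamond'p\vee(p\wedge\neg\cn\wedge\beta^\cn)\vee(p\wedge\ct\wedge\alpha^\cn).
\end{equation}
The idea is that $\LL_\tau$ can recover $\ce$, $\cn$ and $\Diamond'$.
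It can detect $\ct$ only through a violation of the constraint.

\begin{lemma}\label{lem.twin}
Let $\tau$ be given by \eqref{eq.tau}, and let $\psi$ be a monomodal formula that implies $\Diamond\top$.
\begin{enumerate}
\item[(a)] $\ct\wedge\psi^\cn$ is not $\tau$-expressible iff $\psi$ holds at the distinguished point of some solution.
\item[(b)] $\ct\wedge\psi^\cn$ is not $\tau$-invariant iff $\psi$ holds at the distinguished point of some complete solution.
\item[(c)] If there is no solution, then $\tau$ has the strong Hennessy--Milner property.
\end{enumerate}
\end{lemma}

\begin{proof}
In every model,
\[
\ce=\tau(\emptyset),\qquad \cn=\tau(\ce)\setminus\ce,\qquad \Diamond'X=\tau((\ce\cup\cn)\cap X)\setminus\ce.
\]
So every $\tau$-field $\fA$ contains $\ce$ and $\cn$, and is closed under $\Diamond'$.
It is then also closed under $X\mapsto\Diamond(\cn\cap X)=\Diamond'(\cn\cap X)$.
Consequently $\mathcal G=(W,R\cap(W\times\cn),\fA,V)$ is a general model, and truth of $\chi$ in $\mathcal G$ is truth of $\chi^\cn$ in the original model.

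\emph{Claim.} If $\fA$ identifies $x\in\ct$ with $y\notin\ct$, then $\mathcal G,x$ is a solution.

Both points lie outside $\ce\cup\cn$, since $x$ does.
Let $X\in\fA$ with $x\in\alpha^\cn(X)$, and put
\[
X'=(X\cap\cn)\cup(W\setminus(\ce\cup\cn)).
\]
The terms $\alpha^\cn$ and $\beta^\cn$ read their argument only on $\cn$, so they do not distinguish $X$ from $X'$.
The last disjunct of \eqref{eq.tau} gives $x\in\tau(X')$, and hence $y\in\tau(X')$.
As $y\notin\ce\cup\ct$, we obtain $y\in\Diamond(\cn\cap X)\cup\beta^\cn(X)$.
This set belongs to $\fA$, so it contains $x$ too.
The claim follows.

Suppose that $\fA$ identifies a point $x$ satisfying $\ct\wedge\psi^\cn$ with a point $y$ falsifying it.
The truth set of $\psi^\cn$ is in $\fA$, so $y\notin\ct$.
By the claim, $\mathcal G,x$ is a solution at which $\psi$ holds, and it is complete if $\fA$ is.
With $(*)$, this proves the forward directions of (a) and (b).

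Conversely, let $(G,R,\fB,V),g$ be a solution with $\psi$ true at $g$.
Then $R(g)\neq\emptyset$.
Add three new points $o,x,y$ and the edges
\[
(G\times\{o\})\cup(\{x,y\}\times R(g))\cup\{(x,x)\}.
\]
Give $x$ and $y$ the letters of $g$.
In the new model, $\ce=\{o\}$, $\cn=G$ and $\ct=\{x\}$.
So $\ct\wedge\psi^\cn$ holds at $x$ and fails at $y$.
Let
\[
\fA=\{X\mid X\cap G\in\fB\text{ and }(x\in X\iff y\in X)\}.
\]
For $X\in\fA$, put $Z=X\cap G$.
The trace of $\tau(X)$ on $G$ is $G$ if $o\in X$, and otherwise it is the set $\Diamond Z$ of the original model.
Furthermore,
\begin{align*}
x\in\tau(X)&\iff g\in\Diamond Z\ \text{ or }\ \bigl(x\in X\text{ and }g\in\beta(Z)\cup\alpha(Z)\bigr),\\
y\in\tau(X)&\iff g\in\Diamond Z\ \text{ or }\ \bigl(y\in X\text{ and }g\in\beta(Z)\bigr).
\end{align*}
The right sides are equivalent because we started from a solution.
Thus $\fA$ is a $\tau$-field identifying $x$ and $y$, and it is complete if $\fB$ is.
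This completes (a) and (b).

For (c), the claim and $(*)$ show that $\ct$ is $\tau$-expressible.
In a modally saturated model, let $\fA$ be the field of unions of $\equiv_\tau$-classes.
It contains $\ce$, $\cn$ and $\ct$.
To see that it is closed under $\Diamond'$, let $X\in\fA$, let $w\equiv_\tau v$, and let $u\in X$ witness $w\in\Diamond'X$.
For every $\tau$-definable $P$ containing $u$, the $\tau$-definable set $\Diamond'P$ contains $w$, and hence $v$.
Lemma~\ref{lem.esakia} gives $v\in\Diamond'X$.
Finally, $\tau(X)$ is obtained from $X,\ce,\cn,\ct$ by Boolean operations and $\Diamond'$.
So $\fA$ is a complete $\tau$-field, and Lemma~\ref{lem.field} applies.
\end{proof}

It remains to replace an arbitrary axiom by a constraint.
This is done in Appendix~\ref{app.code}.

\begin{lemma}\label{lem.code}
From $\sigma$ one can compute a constraint, and from each $\theta$ a monomodal formula $\psi_\theta$ that implies $\Diamond\top$ and has the same letters as $\theta$, such that:
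\begin{enumerate}
\item[(a)] $\psi_\theta$ holds at the distinguished point of some solution iff $\theta$ fails somewhere in some general model for $\sigma$;
\item[(b)] the same equivalence holds for complete solutions and complete general models;
\item[(c)] if there is a solution, then there is a general model for $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm.red}]
Take the constraint of Lemma~\ref{lem.code}, define $\tau$ by \eqref{eq.tau}, and put $\phi_\theta=\ct\wedge(\psi_\theta)^\cn$.
Each part follows by combining the corresponding parts of Lemmas~\ref{lem.twin} and~\ref{lem.code}.
\end{proof}

\subsection{Undecidability and Effective Syntax}

Fix a finitely presented monoid $S$ with undecidable word problem \cite{Po47}, on generators $1,\dots,m$.
For a word $u$, let $\Diamond_u$ be the corresponding string of diamonds.
Let $\sigma_S$ be the conjunction of $\Diamond_lp\leftrightarrow\Diamond_rp$ over the defining relations $l=r$.
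Then
\begin{equation}\label{eq.word}
(\Diamond_up\leftrightarrow\Diamond_vp)\in\bK_m\oplus\sigma_S\iff u=v\text{ in }S.
\end{equation}
Indeed, each rewriting step is derivable by substitution and replacement of equivalents.
Conversely, the right Cayley graph of $S$ validates $\sigma_S$, and it refutes the formula when $u\neq v$.

The \emph{modal clone} generated by a set of formulas consists, up to equivalence in $\bK$, of the formulas obtained from letters by using its members as connectives.
The \emph{containment problem} asks whether one finitely generated clone is included in another \cite{BCGM26}.

\begin{corollary}
There is a positive monomodal bundle $\tau$ for which $\tau$-expressibility of modal formulas is undecidable.
The containment problem for modal clones over $\bK$ is undecidable, even with the larger clone fixed as the one generated by $\{\wedge,\neg,\tau\}$.
\end{corollary}

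\begin{proof}
Apply Theorem~\ref{thm.red}(a) to $\sigma_S$ and use \eqref{eq.word}.
The resulting formulas $\phi_\theta$ have only the letter $p$.
In an $\LL_\tau$-formula equivalent to $\phi_\theta$, we may replace all other letters by $p$, and $\top$ by $\neg(p\wedge\neg p)$.
So $\phi_\theta$ is $\tau$-expressible iff it lies in the stated clone.
\end{proof}

The word problem has also been used recently for a different question about $\bK$, the undecidability of unification \cite{Pa26}.
Our next consequence parallels Thomason's theorem that Kripke completeness is undecidable \cite{Th82}.

\begin{corollary}\label{cor.prop}
Some positive monomodal bundles lack the characterization property, and it is undecidable whether a given positive monomodal bundle has it.
The same holds for the strong Hennessy--Milner property.
\end{corollary}

\begin{proof}
Add four unary indices $b,c,f,h$.
For words $u,v$, let $\sigma_{u,v}$ be
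\[
\sigma_S\wedge\Diamond_b(\Diamond_u\Diamond_c\top\wedge\neg\Diamond_v\Diamond_c\top)\wedge\Diamond_f\top\wedge\Box_f\bigl(\Box_h(\Box_hp\to p)\to p\bigr).
\]
Let $\tau_{u,v}$ be the bundle given by Theorem~\ref{thm.red}.

If $u=v$ in $S$, the logic of $\sigma_{u,v}$ is inconsistent by \eqref{eq.word}.
Then $\tau_{u,v}$ has both properties, by Theorem~\ref{thm.red}(c) and Lemma~\ref{lem.comp}.

Suppose that $u\neq v$ in $S$.
No Kripke frame validates $\sigma_{u,v}$, by the argument of \cite{vB79}.
Namely, take an $f$-successor $y$ of some point, and let $p$ fail exactly at $y$.
The last conjunct then requires an $h$-successor of $y$ satisfying $\Box_hp\wedge\neg p$.
That successor can only be $y$, which is impossible.

There is, however, a general model for $\sigma_{u,v}$ on the disjoint union of $S$ and the ordinal $\omega+1$:
\begin{itemize}
\item the generators act by right multiplication on $S$, and as the identity on $\omega+1$;
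\item every point has the unit of $S$ as its only $b$-successor, and $\omega$ as its only $f$-successor;
\item $R_c=\{(u,u)\}$, and $R_h$ is the relation $>$ on $\omega+1$;
\item a set is in the field iff its trace on $\omega+1$ is a finite set of natural numbers or the complement of one.
\end{itemize}
This field is closed under all the diamonds, and the first three conjuncts are valid.
If $\omega\notin X$ for a set $X$ in the field, then the least natural number outside $X$ falsifies $\Box_hp\to p$.
So the last conjunct is valid too.

Thus $\sigma_{u,v}\vDash_{\mathrm{fr}}\bot$, although $\bot$ is not derivable from $\sigma_{u,v}$.
By Theorem~\ref{thm.red}, $\phi_\bot$ is invariant but not expressible, so $\tau_{u,v}$ has neither property.
Each property therefore holds of $\tau_{u,v}$ exactly when $u=v$ in $S$.
\end{proof}

Finally, one could try to keep $\tau$-bisimulation and enlarge $\LL_\tau$.
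To rule this out we use another theorem of Thomason \cite{Th75}.
It provides a modal formula $\delta$ and a computable map $s$ from monadic second-order sentences about one binary relation to modal formulas, such that a sentence $\Phi$ is valid iff $\delta\vDash_{\mathrm{fr}}s(\Phi)$.

\begin{corollary}
There is a positive monomodal bundle $\tau$ such that validity of monadic second-order sentences about one binary relation reduces to $\tau$-invariance of modal formulas.
For this $\tau$, no recursively enumerable set of first-order formulas represents exactly the $\tau$-invariant ones up to equivalence.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm.red}(b) to $\delta$.
If such a set existed, we could enumerate all $\tau$-invariant formulas by enumerating first-order equivalences.
Validity of monadic second-order sentences about one binary relation would then be recursively enumerable, which it is not.
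\end{proof}

\section{Conclusion}\label{sec.concl}

The characterization theorem asked for in \cite{DY26} holds for tame bundles over every elementary class, and for level bundles both classically and in the finite.
It holds for all bundles of depth at most one and can fail at depth two.
The obstruction is the quantification over \emph{all} coherent sets in the definition of bisimulation.
By $(*)$, the theorem becomes true for every bundle if arbitrary $\tau$-fields are admitted in place of complete ones.
For $\tau$-bisimulation itself, Corollary~\ref{cor.prop} shows that any decidable sufficient condition must miss some good bundles.

Two concrete questions are not settled here.
The first concerns Rumsfeld ignorance $\Diamond p\wedge\Diamond\neg p\wedge\Diamond(\Box p\vee\Box\neg p)$, the non-PN-independent example of \cite{DY26}.
In this form it meets neither of our syntactic conditions, and we do not know whether it has the characterization property.
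The second concerns the depth of PN-independent counterexamples.
Those of Section~\ref{sec.fail} have large depth, and we do not know whether one of depth two exists.

\appendix

\section{Proof of Lemma~\ref{lem.code}}\label{app.code}

Coding several relations by one follows Thomason \cite{Th74}, and reaching all points from a distinguished one is the spy-point technique \cite{BS95}.
We also have to reduce to one letter that occurs only positively.
For this, each point receives a \emph{pointer} for each literal, and the truth of the literal is read from the value of $p$ at that pointer.

\paragraph{The constraint.}
Let the letters of $\sigma$ be among $p_1,\dots,p_k$, where $k,m\ge1$.
Let $\Lambda=\{p_i,\neg p_i\mid 1\le i\le k\}$, let $J=\{0,\dots,m\}\cup\Lambda$, and let $L=|J|$.
For $0\le i\le L$, put
\[
\delta_i=\Diamond^i\top\wedge\Box^{i+1}\bot,\qquad
s_i=\Diamond^{L+1}\top\wedge\Diamond\delta_i\wedge\bigwedge_{j<i}\neg\Diamond\delta_j.
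\]
The constants $s_i$ are pairwise exclusive.
We call them \emph{sorts}, and rename them $r$ and $c_j$ for $j\in J$.
Define
\[
\dm j\chi=\Diamond(c_j\wedge\Diamond(r\wedge\chi)),\qquad [j]\chi=\neg\dm j\neg\chi,\qquad \pi_\ell=\Diamond(c_\ell\wedge p)\quad(\ell\in\Lambda).
\]
Let $Q_j$ be the binary relation underlying $\dm j$.
Let $\chi^\sharp$ result from $\chi$ by replacing each $\Diamond_a$ with $\dm a$, and put $\psi_\theta=\dm0\neg\theta^\sharp$.

Treating $\dm j$ and $[j]$ as primitive, let $\gamma$ be the negation normal form of
\[
\dm0\neg\sigma^\sharp\vee\bigvee_{a=1}^m\bigl([0]p_1\wedge\dm0\dm a\neg p_1\bigr).
\]
Let $\gamma'$ result from $\gamma$ by replacing each literal $\ell$ with $\pi_\ell$.

Let $D$ be one more than the depth of $\sigma$.
Let $E\chi$ be the disjunction of all formulas $\dm0\dm{a_1}\cdots\dm{a_i}\chi$ with $0\le i\le D$ and $1\le a_1,\dots,a_i\le m$.
Given a point $g$, call the points inspected by $E$ at $g$ \emph{near}.
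They all have sort $r$, and the value of $\gamma$ at $g$ depends only on the values of the literals at near points.
Finally, put
\begin{align*}
\nu&=\Box c_0\wedge\dm0\top\wedge\bigwedge_{\ell\in\Lambda}\neg E\neg\dm\ell\top,\\
\alpha&=\neg\nu\vee\gamma'\vee E\Bigl(p\wedge\bigvee_{\ell\in\Lambda}\pi_\ell\Bigr),\\
\beta&=E\bigvee_{\ell\in\Lambda}\Diamond\bigl(c_\ell\wedge p\wedge\Diamond r\wedge\Box(r\to p)\bigr)\ \vee\ E\bigvee_{i=1}^k(\pi_{p_i}\wedge\pi_{\neg p_i}).
\end{align*}
Since $\nu$ and the sorts are constants, $(\alpha,\beta)$ is a constraint.

\paragraph{From a solution to a general model for $\sigma$.}
Let $(G,R,\fB,V),g$ be a solution.
Both $\beta$ and $\Diamond p$ are false when $p$ denotes $\emptyset$, so $\nu$ holds at $g$.
In particular, all successors of $g$ have sort $c_0$.
Hence
\begin{equation}\label{eq.test}
\text{if $Z\in\fB$, $Z\cap c_0=\emptyset$ and $g\notin\beta(Z)$, then $g\notin\alpha(Z)$.}
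\end{equation}

We first show that, for $X\in\fB$ and $\ell\in\Lambda$,
\begin{equation}\label{eq.pointer}
\dm\ell X\text{ and }X\text{ agree on near points.}
\end{equation}
Take $Z=(r\cap X)\cup(c_\ell\cap\Diamond(r\setminus X))$.
Every point of $Z\cap c_\ell$ sees a point of sort $r$ outside $Z$, and $Z$ meets no other sort $c_j$.
So both disjuncts of $\beta(Z)$ fail at $g$.
By \eqref{eq.test}, the last disjunct of $\alpha(Z)$ fails too.
Since $\pi_\ell(Z)=\dm\ell(G\setminus X)$, every near point in $X$ lies in $[\ell]X$.
Apply this to both $X$ and $G\setminus X$, and recall from $\nu$ that near points satisfy $\dm\ell\top$.
This gives \eqref{eq.pointer}.

Now assign arbitrary members of $\fB$ to $p_1,\dots,p_k$, and let $X_\ell$ be the resulting value of the literal $\ell$.
Take
\[
Z=\bigcup_{\ell\in\Lambda}\bigl(c_\ell\cap\Diamond(r\cap X_\ell)\bigr).
\]
Then $\pi_\ell(Z)=\dm\ell X_\ell$, which agrees with $X_\ell$ on near points by \eqref{eq.pointer}.
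So the second disjunct of $\beta(Z)$ fails at $g$.
The first fails because $Z\cap r=\emptyset$.
By \eqref{eq.test}, $\gamma'(Z)$ fails at $g$, and hence so does $\gamma$ under the given assignment.
We conclude that $[0]\sigma^\sharp$ and all the formulas $[0]p_1\to[0][a]p_1$ are valid at $g$.

Let $H$ be the closure of $Q_0(g)$ under $Q_1,\dots,Q_m$.
It is nonempty by $\nu$.
If $X\in\fB$ includes $Q_0(g)$, then so does each $[a]X$, and by iteration $X$ includes $H$.
This applies to the value of $\sigma^\sharp$ under any assignment in $\fB$.
Restricting $Q_1,\dots,Q_m$, the members of $\fB$ and the valuation to $H$ therefore gives a general model for $\sigma$.
It is complete if $\fB$ is, and it falsifies $\theta$ somewhere if $\psi_\theta$ holds at $g$.
This proves (c) and the forward directions of (a) and (b).

\paragraph{From a general model for $\sigma$ to a solution.}
Let $(H,R_1,\dots,R_m,\fC,V)$ be a general model for $\sigma$.
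Form a monomodal model with the following points:
\begin{itemize}
\item the points $u\in H$, with intended sort $r$;
\item points $(u,j)$ for $u\in H$ and $j\in J\setminus\{0\}$, with intended sort $c_j$;
\item a point $z$ with intended sort $c_0$;
\item a point $g$, and markers $d_0,\dots,d_L$.
\end{itemize}
For $u,v\in H$, $j\in J\setminus\{0\}$, $\ell\in\Lambda$, $1\le a\le m$ and $i<L$, include the edges
\[
g\to z,\quad z\to u,\quad u\to(u,j),\quad (u,\ell)\to u,\quad (u,a)\to v\ \text{ if }uR_av,\quad d_{i+1}\to d_i.
\]
In addition, each point with intended sort $s_i$ sees itself and $d_i$.
Keep the valuation $V$, so that letters are false at the new points.

The formula $\delta_i$ holds only at $d_i$.
Hence every point has its intended sort, while $g$ and the markers have none.
It follows that $Q_0(g)=H$, and that on $H$ we have $Q_a=R_a$ while each $Q_\ell$ is the identity.
In particular, $\nu$ holds at $g$.

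For a set $Z$, call $Z\cap H$ and the sets $Z_j=\{u\mid(u,j)\in Z\}$ its \emph{slices}.
Let $\fB$ consist of the sets all of whose slices lie in $\fC$.
Each slice of $\Diamond Z$ is a finite union of slices of $Z$, sets $\Diamond_a(Z\cap H)$, and possibly $H$.
So $\fB$ is closed under $\Diamond$, and it is complete if $\fC$ is.

Let $Z\in\fB$ with $g\notin\beta(Z)$.
Since the first disjunct of $\beta$ fails, $Z$ never contains both $u$ and $(u,\ell)$.
So the last disjunct of $\alpha(Z)$ fails at $g$.
Since the second disjunct of $\beta$ fails, $Z_{p_i}$ and $Z_{\neg p_i}$ are disjoint.
Under the assignment $p_i\mapsto Z_{p_i}$, each $\pi_\ell(Z)$ therefore implies $\ell$ on $H$.
The formula $\gamma$ is false at $g$ under this assignment, because $\sigma$ is valid and $Q_0(g)=H$.
As $\gamma$ is monotone in its literals, $\gamma'(Z)$ is false at $g$ as well.
Thus $g\notin\alpha(Z)$.

We have constructed a solution.
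If $\theta$ fails somewhere in $H$, then $\psi_\theta$ holds at $g$.
This proves the remaining directions of (a) and (b).\qed

\end{document}
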